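# The Weyl-function formula for the scattering matrix from one jump relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Malamud and Neidhardt expressed the scattering matrix of two self-adjoint extensions through their Weyl function. We give a short proof of their theorem that uses no result from scattering theory. The jump relation for one Cauchy integral yields an exact formula for $e^{itB}e^{-itA}$ in the spectral representations of the absolutely continuous parts. Letting $t\to\pm\infty$ gives existence of the wave operators, completeness and the scattering matrix together. The trace class hypothesis is needed only to produce boundary values of the Weyl function.

## 1. Introduction

### The theorem

Hilbert spaces are separable, and inner products are linear in the first argument. "Invertible" means having a bounded, everywhere defined inverse.

The setting is that of [1]. Let $A$ and $B$ be self-adjoint in $\mathfrak H$. Assume that $S=A\cap B$ is densely defined and *simple*, that is, the spaces $\ker(S^*-z)$, $z\notin\mathbb R$, span a dense subspace. Let $\{\mathcal H,\Gamma_0,\Gamma_1\}$ be a *B-generalized boundary triple* for $S^*$ adapted to $A$ and $B$. This means that $\Gamma_0,\Gamma_1:\operatorname{dom}T\to\mathcal H$ are linear maps on the domain of an operator $T$ with $\overline T=S^*$, that $\Gamma_0$ is onto, and that

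$$
(Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad A=T|_{\ker\Gamma_0},\quad B=T|_{\ker\Gamma_1}.
$$

The *Weyl function* is defined by $M(z)\Gamma_0f=\Gamma_1f$ for $f\in\ker(T-z)$, $z\notin\mathbb R$. It is *$\mathfrak S_1$-regular* if $M(z)=C+K(z)$ on $\mathbb C_+$, where $C$ is bounded, self-adjoint and invertible, and $K$ is holomorphic with trace class values and with $\operatorname{Im}K(z)$ nonnegative and injective.

The wave operators are
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itB}e^{-itA}P^{ac}(A),
$$
where $P^{ac}(A)$ projects onto the absolutely continuous subspace $\mathfrak H^{ac}(A)$. They are *complete* if both have range $\mathfrak H^{ac}(B)$.

**Theorem 1** ([1, Theorem 3.1]). *Let $M$ be $\mathfrak S_1$-regular. Then $W_\pm$ exist and are complete. The space*
$$
\mathcal L=L^2(\mathbb R,d\lambda,\mathcal H_\lambda),\qquad \mathcal H_\lambda=\overline{\operatorname{ran}\operatorname{Im}M(\lambda+i0)},
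$$
*is a spectral representation of the absolutely continuous part of $A$, in which $W_+^*W_-$ is multiplication by*
$$
\Sigma(\lambda)=I_{\mathcal H_\lambda}-2i\sqrt{\operatorname{Im}M(\lambda+i0)}\;M(\lambda+i0)^{-1}\sqrt{\operatorname{Im}M(\lambda+i0)}.
$$

Here $\mathcal L$ consists of the $u\in L^2(\mathbb R;\mathcal H)$ with $u(\lambda)\in\mathcal H_\lambda$ almost everywhere (a.e.).

### Earlier proofs

For finite deficiency indices, formulas of this kind are due to Adamyan and Pavlov [2] and to Behrndt, Malamud and Neidhardt [3].

The proof of Theorem 1 in [1] takes existence and completeness from the Birman–Krein theorem. It derives a general formula for the scattering matrix [1, Theorem A.2] from the stationary representation of the scattering operator by operator spectral integrals [4, Theorem 18.4], using the auxiliary identification $-(B-i)^{-1}(A-i)^{-1}$. It then reduces that formula to $\Sigma$ by a computation with Krein's resolvent formula.

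Later work obtains related formulas under different hypotheses.

* Mantile and Posilicano [5] replace the trace class condition by semiboundedness and limiting absorption hypotheses. They use the invariance principle and the Birman–Yafaev stationary scheme.
* Cherednichenko, Kiselev and Silva [6] treat almost solvable extensions through the functional model of a dissipative extension.
* Adamyan [7] treats absolutely continuous $A$ under additional summability and boundedness assumptions. He takes the wave operators from trace class theory and evaluates a double Abel limit using Hardy projections.

### What is new

We use only the following condition.

$(*)$ *$M(z)$ is invertible for $z\in\mathbb C_+$, and for a.e. $\lambda$ the norm limit $M_+(\lambda)=M(\lambda+i0)$ exists and is invertible.*

**Theorem 2.** *The conclusions of Theorem 1 hold whenever $(*)$ holds. Every $\mathfrak S_1$-regular Weyl function satisfies $(*)$.*

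Put $Y=\sqrt{\operatorname{Im}M_+}$. We construct spectral representations $\Phi$ for $A$ and $\Psi$ for $B$ on the same space $\mathcal L$. We then prove, on a dense subspace, that

$$
\Psi\,e^{itB}e^{-itA}\,\Phi^*=I-2i\,YM_+^{-1}P_t\,Y, \tag{1}
$$

where $P_t$ is the Fourier projection onto the frequencies in $(t,\infty)$. Since $P_t\to0$ as $t\to+\infty$ and $P_t\to I$ as $t\to-\infty$, the theorem can be read off from (1).

The proof does not use the Birman–Krein theorem, a stationary representation theorem, operator spectral integrals, Abel limits, the invariance principle, a dilation or Krein's resolvent formula. We also prove the existence of the boundary values, for which [1] cites the literature.

Several ingredients are classical. Comparing two spectral representations through boundary values of an operator function goes back to de Branges [8] and Kuroda [9]. For finite rank perturbations, Liaw and Treil [10, Theorem 5.1 and Appendix A] deduce the existence of wave operators from a Cauchy integral formula for the change of representation. Passing from weak to strong limits by comparing norms is standard [11]. The determinant argument in Step 5 is the classical proof of the boundary value theorem of de Branges and Birman–Èntina; see [8] and [11, §6.1]. Our contribution is the short derivation of (1) for arbitrary deficiency indices, and its use to obtain the wave operators and the scattering matrix at once under the weaker hypothesis $(*)$.

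## 2. Tools

Besides basic operator theory, we use three textbook facts about boundary values; see [12], and [13, Chapter 4] for the vector-valued versions. Throughout, $\varepsilon\downarrow0$. The *density* of a measure means the density of its absolutely continuous part.

**(F)** If $\nu$ is a complex measure with $\int(1+\mu^2)^{-1}d|\nu|(\mu)<\infty$ and density $\nu'$, then for a.e. $\lambda$
$$
\int\frac{\varepsilon\,d\nu(\mu)}{(\mu-\lambda)^2+\varepsilon^2}\to\pi\nu'(\lambda).
$$

**(P)** Let $P_t$ be the orthogonal projection of $L^2(\mathbb R;\mathcal H)$ onto the functions $\int_t^\infty e^{is\lambda}a(s)\,ds$ with $a\in L^2$. For $v\in L^2(\mathbb R;\mathcal H)$, the Cauchy integral
$$
F(z)=\frac1{2\pi i}\int\frac{v(\mu)}{\mu-z}\,d\mu
$$
has norm limits $F_\pm(\lambda)=F(\lambda\pm i0)$ a.e., with $F_+=P_0v$ and $F_+-F_-=v$.

**(B)** A bounded holomorphic function on $\mathbb C_+$ with values in a Hilbert space has norm limits at $\lambda+i0$ for a.e. $\lambda$. If it is scalar and not identically zero, these limits are nonzero a.e.

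## 3. Proof of Theorem 2

### Step 1. Consequences of Green's identity

This step recalls standard identities [14] and does not use $(*)$. For $z\notin\mathbb R$ put $N_z=\ker(T-z)$. The map
$$
f\mapsto f-(A-z)^{-1}(T-z)f
$$
projects $\operatorname{dom}T$ onto $N_z$ along $\operatorname{dom}A=\ker\Gamma_0$. Hence $\Gamma_0:N_z\to\mathcal H$ is bijective. Call its inverse $\gamma(z)$, so that $M(z)=\Gamma_1\gamma(z)$.

Any $f\in\ker(S^*-z)$ is a graph-norm limit of vectors in $\operatorname{dom}T$, and their projections to $N_z$ also converge to $f$. By simplicity, the spaces $N_z$ therefore span a dense subspace of $\mathfrak H$.

Green's identity for $\gamma(z)h$ and $\gamma(w)k$ reads
$$
(M(z)h,k)-(h,M(w)k)=(z-\bar w)\,(\gamma(z)h,\gamma(w)k). \tag{2}
$$
Taking $w=\bar z$ shows that $M(z)$ is closed, hence bounded, and that $M(z)^*=M(\bar z)$. Taking $w=z$ shows that $\gamma(z)$ is bounded and
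$$
\operatorname{Im}M(z)=(\operatorname{Im}z)\,\gamma(z)^*\gamma(z). \tag{3}
$$
Finally, $\gamma(i)h+(z-i)(A-z)^{-1}\gamma(i)h$ lies in $N_z$, and $\Gamma_0$ maps it to $h$. Thus
$$
\gamma(z)=(A-i)(A-z)^{-1}\gamma(i). \tag{4}
$$

### Step 2. Two spectral representations on one space

In Steps 2–4 we assume $(*)$. Write $M_-(\lambda)=M(\lambda-i0)=M_+(\lambda)^*$, so that
$$
M_+-M_-=2iY^2,\qquad \mathcal H_\lambda=\overline{\operatorname{ran}Y(\lambda)}=(\ker Y(\lambda))^\perp. \tag{5}
$$
Inversion and the square root are norm continuous. So $M(\lambda\pm i\varepsilon)^{-1}\to M_\pm(\lambda)^{-1}$ a.e., and $M_\pm^{-1}$ and $Y$ are measurable.

**Lemma.** *Let $H$ be self-adjoint in $\mathfrak H$, let $G:\mathcal H\to\mathfrak H$ be bounded, and put $g(z)=(H-i)(H-z)^{-1}G$. Suppose that the ranges of the $g(z)$, $z\notin\mathbb R$, span a dense subspace. Suppose also that for a measurable operator function $Z$ and a.e. $\lambda$,*
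$$
\varepsilon\,g(\lambda+i\varepsilon)^*g(\lambda+i\varepsilon)\to Z(\lambda)^*Z(\lambda),\qquad\overline{\operatorname{ran}Z(\lambda)}=\mathcal H_\lambda .
$$
*Then there is an operator $U:\mathfrak H\to\mathcal L$ that maps $\mathfrak H^{ac}(H)$ unitarily onto $\mathcal L$, vanishes on its orthogonal complement, and satisfies $U\varphi(H)=\varphi(\lambda)U$ for bounded Borel functions $\varphi$. Moreover, for each $f\in\mathfrak H$ and $h\in\mathcal H$ we have, for a.e. $\lambda$,*
$$
(Ug(z)h)(\lambda)=\frac{Z(\lambda)h}{\sqrt\pi\,(\lambda-z)}, \tag{6}
$$
$$
\big(g(\lambda-i\varepsilon)^*f-g(\lambda+i\varepsilon)^*f,\;h\big)\to2i\sqrt\pi\,\big(Z(\lambda)^*(Uf)(\lambda),\,h\big). \tag{7}
$$

*Proof.* Let $E$ be the spectral measure of $H$. For $z=\lambda+i\varepsilon$,
$$
\varepsilon\,(g(z)h,g(z)k)=\int\frac{\varepsilon\,(1+\mu^2)}{|\mu-z|^2}\,d(E(\mu)Gh,Gk).
$$
By (F), the measure $(E(\cdot)Gh,Gk)$ has density $(Zh,Zk)/(\pi(1+\lambda^2))$. Hence the assignment
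$$
\varphi(H)P^{ac}(H)Gh\ \longmapsto\ \frac{\varphi(\lambda)Z(\lambda)h}{\sqrt\pi\,(\lambda-i)}
$$
preserves inner products.

The vectors on the left include all $P^{ac}(H)g(z)h$, so they span a dense subspace of $\mathfrak H^{ac}(H)$. If $u\in\mathcal L$ is orthogonal to all the functions on the right, then $u(\lambda)\perp Z(\lambda)h$ a.e. for $h$ in a countable dense set, so $u=0$. The assignment therefore extends to a unitary map of $\mathfrak H^{ac}(H)$ onto $\mathcal L$. Extending it by zero defines $U$. The intertwining property and (6) are immediate.

The left side of (7) equals
$$
\int\frac{2i\varepsilon\,(\mu+i)}{(\mu-\lambda)^2+\varepsilon^2}\,d(E(\mu)f,Gh).
$$
The measure $(E(\cdot)f,Gh)$ has density
$$
\big((Uf)(\lambda),(UGh)(\lambda)\big)=\frac{((Uf)(\lambda),Z(\lambda)h)}{\sqrt\pi\,(\lambda+i)},
$$
so (F) gives (7). ∎

By (3) and (4), the lemma applies to $(H,g,Z)=(A,\gamma,Y)$. Call the resulting operator $\Phi$.

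Next put $\beta(z)=\gamma(z)M(z)^{-1}$. This is the inverse of $\Gamma_1:N_z\to\mathcal H$. The argument for (4), with $B,\Gamma_1$ in place of $A,\Gamma_0$, gives $\beta(z)=(B-i)(B-z)^{-1}\beta(i)$. By (3),
$$
\varepsilon\,\beta(\lambda+i\varepsilon)^*\beta(\lambda+i\varepsilon)\to M_-^{-1}Y^2M_+^{-1}.
$$
So the lemma also applies to $(H,g,Z)=(B,\beta,YM_+^{-1})$. Call the resulting operator $\Psi$.

### Step 3. The jump relation

Let $\mathcal D$ consist of the $u\in\mathcal L$ that vanish, for some $n$, outside the set $\{\lambda:\|Y(\lambda)\|+\|M_+(\lambda)^{-1}\|\le n\}$. This subspace is dense in $\mathcal L$.

Fix $u\in\mathcal D$ and put $f=\Phi^*u$. Since $(\gamma(\bar z)^*f,h)=(u,\Phi\gamma(\bar z)h)$, formula (6) for $\Phi$ gives
$$
F(z):=\frac{\gamma(\bar z)^*f}{2i\sqrt\pi}=\frac1{2\pi i}\int\frac{Y(\mu)u(\mu)}{\mu-z}\,d\mu .
$$
By (P), $F_+=P_0Yu$ and $F_+-F_-=Yu$.

On the other hand, $\beta(\bar z)^*f=2i\sqrt\pi\,M(z)^{-1}F(z)$. So formula (7) for $\Psi$, applied to a countable dense set of vectors $h$, gives
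$$
M_-^{-1}Y\,\Psi f=M_+^{-1}F_+-M_-^{-1}F_-\qquad\text{a.e.}
$$
Multiply on the left by $M_-=M_+-2iY^2$:
$$
Y\,\Psi f=F_+-F_--2iY^2M_+^{-1}F_+=Y\big(u-2iYM_+^{-1}P_0Yu\big).
$$
Both $\Psi f$ and the bracket take values in $\mathcal H_\lambda$, where $Y(\lambda)$ is injective. Therefore
$$
\Psi\Phi^*u=u-2iYM_+^{-1}P_0Yu .
$$
Replace $u$ by $e^{-it\lambda}u\in\mathcal D$ and multiply by $e^{it\lambda}$. Since $e^{it\lambda}P_0e^{-it\lambda}=P_t$, this proves (1) on $\mathcal D$.

### Step 4. The limits $t\to\pm\infty$

Put $X=YM_+^{-1}Y$, acting in $\mathcal H_\lambda$. By (5),
$$
X^*-X=Y(M_-^{-1}-M_+^{-1})Y=2iX^*X=2iXX^*.
$$
Hence $\Sigma(\lambda)=I-2iX(\lambda)$ is unitary, and so is multiplication by $\Sigma$ on $\mathcal L$.

Let $\Omega_t=\Psi e^{itB}e^{-itA}\Phi^*$, a contraction on $\mathcal L$. For $u,v\in\mathcal D$, both $Yu$ and $M_-^{-1}Yv$ lie in $L^2(\mathbb R;\mathcal H)$, and (1) gives
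$$
(\Omega_tu,v)=(u,v)-2i\,(P_tYu,\,M_-^{-1}Yv).
$$
By Plancherel's theorem, $P_t$ tends strongly to $0$ as $t\to+\infty$ and to $I$ as $t\to-\infty$. Since $\mathcal D$ is dense, $\Omega_t$ converges weakly as $t\to\pm\infty$, with limits $\Omega_+=I$ and $\Omega_-=\Sigma$.

Both limits are unitary, and $\Phi^*$ and $\Psi^*$ are isometries. So for every $u\in\mathcal L$,
$$
\big\|e^{itB}e^{-itA}\Phi^*u-\Psi^*\Omega_\pm u\big\|^2=2\|u\|^2-2\operatorname{Re}(\Omega_tu,\Omega_\pm u)\to0\qquad(t\to\pm\infty).
$$
As $\Phi^*\Phi=P^{ac}(A)$, the wave operators exist, and
$$
W_+=\Psi^*\Phi,\qquad W_-=\Psi^*\Sigma\,\Phi,\qquad W_+^*W_-=\Phi^*\Sigma\,\Phi .
$$
Both $W_\pm$ have range $\operatorname{ran}\Psi^*=\mathfrak H^{ac}(B)$. This proves the conclusions of Theorem 1 under $(*)$.

### Step 5. $\mathfrak S_1$-regularity implies $(*)$

Let $L$ be any trace class valued function on $\mathbb C_+$ that is holomorphic in trace norm and has $\operatorname{Im}L\ge0$. We claim that $L(\lambda+i0)$ exists in norm a.e.

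The Fredholm determinant $d=\det(I-iL)$ is holomorphic [15, Chapter 3]. The determinant is multiplicative, and $\det(I+R)\ge1+\operatorname{tr}R$ for trace class $R\ge0$. Hence
$$
|d|^2=\det\big((I-iL)^*(I-iL)\big)=\det(I+2\operatorname{Im}L+L^*L)\ge1+\|L\|_{\mathfrak S_2}^2 .
$$
Thus $1/d$ and $L/d$ are bounded holomorphic functions, with values in $\mathbb C$ and in the Hilbert space $\mathfrak S_2$ of Hilbert–Schmidt operators. By (B), both have limits a.e., and the limit of $1/d$ is nonzero a.e. Taking the quotient proves the claim.

Now let $M=C+K$ be $\mathfrak S_1$-regular, and let $z\in\mathbb C_+$. Since $\gamma(z)$ is injective, (3) shows that $M(z)$ is injective. By the Fredholm alternative, $M(z)$ is invertible.

Also $\gamma(i)^*\gamma(i)=\operatorname{Im}K(i)$ is trace class, so $\gamma(i)$ is Hilbert–Schmidt. By (2) and (4),
$$
K(z)=K(i)^*+(z+i)\,\gamma(i)^*(A-i)(A-z)^{-1}\gamma(i)
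$$
is holomorphic in trace norm. So is $C^{-1}-M^{-1}=C^{-1}KM^{-1}$, whose imaginary part is $(M^{-1})^*(\operatorname{Im}M)M^{-1}\ge0$.

Applying the claim to these two functions shows that $M(\lambda+i\varepsilon)$ and $M(\lambda+i\varepsilon)^{-1}$ both converge in norm for a.e. $\lambda$. Their limits are inverse to each other, which gives $(*)$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Remarks

**Condition $(*)$ is strictly weaker than $\mathfrak S_1$-regularity.** Let $\dim\mathcal H=\infty$, and let $T=-d^2/dx^2$ in $L^2(\mathbb R_+;\mathcal H)$, defined on the second-order Sobolev space. Take $\Gamma_0f=f(0)$ and $\Gamma_1f=f'(0)$. Then $M(z)=i\sqrt z\,I$, with $\operatorname{Im}\sqrt z>0$, satisfies $(*)$. Theorem 2 gives $\Sigma(\lambda)=-I$ for $\lambda>0$, the familiar answer for the Dirichlet–Neumann pair. The resolvent difference is an infinite orthogonal sum of copies of one rank one operator, so it is not even compact.

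**Simplicity can be dropped**, as in [1, Corollary 3.3]. By (4) and its analogue for $\beta$, the closed span $\mathfrak H'$ of the spaces $N_z$ reduces both $A$ and $B$. The operator $(B-z)^{-1}-(A-z)^{-1}$ maps into $N_z\subset\mathfrak H'$, so $A$ and $B$ coincide on $\mathfrak H\ominus\mathfrak H'$. The proof above applies in $\mathfrak H'$, and the scattering matrix is $\Sigma(\lambda)\oplus I$.
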